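# Kernels and stable measures: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Jamneshan, Kupper and Streckfuß states that every kernel on an arbitrary measurable space is represented by a stable measure, with a converse for probability measures on standard Borel spaces. We show that the existence statement is false in this generality, even for probability kernels on separable metric spaces. We prove all the other assertions at full strength and determine exactly when existence holds. It holds for every kernel on a standard Borel space, and for every probability kernel on an arbitrary space after an extension of the probability space. For probability kernels on standard Borel spaces, one quantile function gives both directions. No conditional extension or uniqueness theorem is used.

## 1. Introduction

### Setting

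We use the definitions of [JKS]. Fix a complete probability space $(\Omega,\mathscr F,P)$ and a nonempty measurable space $(E,\mathscr E)$. Events and random variables are identified modulo null sets. Kernels and subsets of $\Omega\times E$ are not. We put $0\cdot\infty=0$ and write $\lambda$ for Lebesgue measure.

Let $X$ be the set of measurable maps $\Omega\to E$. For a countable measurable partition $(A_k)$, the *concatenation* $\sum x_k|A_k$ is the map equal to $x_k$ on $A_k$. A nonempty set $V\subseteq X$ is *stable* if it is closed under concatenations.

A *conditional set* is a set of restrictions $V|A=\{x|A:x\in V\}$, with $V$ stable and $A\in\mathscr F$. Conditional sets are ordered by
$$V|A\sqsubseteq W|B\iff A\subseteq B\ \text{ and }\ V|A\subseteq W|A.$$
They form a complete Boolean algebra $\mathcal P(X)$ with operations $\sqcup,\sqcap$ and least element $\mathbf 0=X|\emptyset$; Lemma 1 reproves this. They are restricted and concatenated by
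$$(V|A)|B=V|(A\cap B),\qquad \sum (V_k|B_k)|A_k=\Big\{\sum x_k|A_k:x_k\in V_k\Big\}\Big|\bigcup_k(A_k\cap B_k).$$

A *stable $\sigma$-algebra* is a $\sigma$-subalgebra of $\mathcal P(X)$ closed under concatenations. A *stable measure* $\mu$ assigns a $[0,\infty]$-valued random variable to each of its members. It must be countably additive, commute with concatenations, and satisfy $\mu(V|A)=0$ off $A$.

For $F\in\mathscr E$ put $L(F)=\{x\in X:x\in F\text{ a.s.}\}$, with $L(\emptyset)=\mathbf 0$. Let $\Sigma$ be the stable $\sigma$-algebra generated by the $L(F)$, where $F$ runs through a generator of $\mathscr E$. This is $\Sigma(\mathcal R)$ in [JKS]. By Lemma 2 it does not depend on the generator, and for standard Borel $E$ it is the stable Borel $\sigma$-algebra.

A *kernel* is a map $\kappa:\Omega\times\mathscr E\to[0,\infty]$ that is measurable in the first variable and a measure in the second. A stable measure $\mu$ on $\Sigma$ *represents* $\kappa$ if
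$$\mu(L(F))=\kappa(\cdot,F)\quad\text{a.s., for each }F\in\mathscr E.$$

### Previous work

The main result of [JKS], Theorem 4.1, asserts the following.

> **(i)** Every kernel $\kappa$ is represented by a stable measure $\mu_\kappa$. For a probability kernel, $\mu_\kappa$ is unique.
>
> **(ii)** If $E$ is standard Borel, every stable measure $\mu$ with $\mu(X)=1$ represents a probability kernel $\kappa_\mu$. Moreover $\mu_{\kappa_\mu}=\mu$, and $\kappa_{\mu_\kappa}(\cdot,F)=\kappa(\cdot,F)$ a.s. for every probability kernel $\kappa$ and every $F\in\mathscr E$.

The argument in [JKS] starts from the conditional power set of [DJKK]. It then develops conditional versions of the $\pi$–$\lambda$ theorem, outer measures, Carathéodory's theorem and the uniqueness theorem (items 3.5 and 3.9–3.13). Part (ii) needs a separate construction with distribution functions.

Avilés and Zapata [AZ] later represented random Borel sets and Markov kernels by Borel sets and Borel probability measures in a Boolean-valued model. I know of no earlier counterexample to (i).

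### Results

**The existence assertion in (i) is false as printed, so it cannot be proved at full strength.** We prove everything else as stated, and we prove existence in exactly the cases where it holds.

Write $S_\omega$ for the section of $S\subseteq\Omega\times E$ at $\omega$. Call $N\in\mathscr F\otimes\mathscr E$ *invisible* if
$$P\{\omega:x(\omega)\in N_\omega\}=0\qquad\text{for every }x\in X.$$

**Theorem A.**

1. On an arbitrary $E$, a probability kernel $\kappa$ has at most one representing stable measure. It has one if and only if $\kappa(\omega,N_\omega)=0$ a.s. for every invisible $N$.
2. If $E$ is standard Borel, every probability kernel is represented, and (ii) holds.

**Theorem B.** Over $\Omega=[0,1]$ with Lebesgue measure, there is a probability kernel that no stable measure represents. Its state space can be a separable metric space with its Borel sets.

**Theorem C.** Let $\kappa$ be any kernel on any $E$, and put $m_0(A\times F)=\mathbb E[1_A\kappa(\cdot,F)]$. Then $\kappa$ is represented if and only if, for all measurable rectangles $R,R_1,R_2,\dots$,
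$$R\setminus\bigcup_nR_n\text{ is invisible}\quad\Longrightarrow\quad m_0(R)\le\sum_nm_0(R_n).\tag{C}$$
This holds for every kernel, with no $\sigma$-finiteness assumption, if $E$ is a standard Borel space or an arbitrary product of such spaces.

**Theorem D.** Let $E$ be arbitrary.

1. Every probability kernel is uniquely represented over a suitable extension of $(\Omega,\mathscr F,P)$.
2. There are a measurable space $(\hat E,\hat{\mathscr E})$ and a map $\iota:E\to\hat E$ with $\iota^{-1}\hat{\mathscr E}=\mathscr E$ such that the image under $\iota$ of every kernel is represented over $\Omega$ itself.

The counterexamples, the criteria and the two repairs are new. The simplification is to write the representing measure down, in formula (3) below, instead of obtaining it by conditional extension. Sections 2 and 3 contain the whole proof for probability kernels. Their only tools are the classical $\pi$–$\lambda$ theorem, Fubini's theorem, and the fact that a standard Borel space is isomorphic to a Borel subset of $[0,1]$. No result of [JKS], [DJKK] or [AZ] is used, and neither is any disintegration theorem, selection theorem or transfer principle.

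Several ideas are borrowed. Describing a set by the truth values of membership is standard in Boolean-valued models, and these truth values appear in [JKS] as stable indicator functions. The link with random Borel sets is in [AZ]. Quantile randomization is classical [Ka, Lemma 3.22]. The connection between kernels and measurable selections goes back to Blackwell and Ryll-Nardzewski [BR].

## 2. Conditional sets as ordinary sets

We use *exhaustion*: a nonempty family of events closed under subevents and countable disjoint unions has a largest member. Indeed, it is closed under countable unions, so it has a member of maximal probability, and this member is largest.

Call a map $u$ from $X$ to events *local* if $x|B=y|B$ implies $u(x)\cap B=u(y)\cap B$.

**Lemma 1.** The rule
$$B\subseteq u(x)\iff B\subseteq A\ \text{ and }\ x|B\in V|B\tag{1}$$
defines an order isomorphism $V|A\mapsto u$ from $\mathcal P(X)$ onto the local maps, ordered pointwise.

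*Proof.* Since $V$ is stable, exhaustion applies to the events $B$ on the right of (1). So (1) defines a map $u$, which is local and increases with $V|A$.

Suppose $u\le w$, where $w$ comes from $W|A'$. Each $x\in V$ has $A=u(x)\subseteq w(x)$, so $A\subseteq A'$ and $x|A\in W|A$. Thus $V|A\sqsubseteq W|A'$.

Finally, let $u$ be any local map. By concatenation, exhaustion applies to the events contained in some $u(x)$. Let $A$ be the largest. Then $V=\{x:u(x)=A\}$ is nonempty and stable. In (1), "$\Leftarrow$" follows from locality. For "$\Rightarrow$", take any $v\in V$ and note that $x|B+v|B^c\in V$. ∎

Local maps are closed under pointwise complements and essential suprema. Hence $\mathcal P(X)$ is a complete Boolean algebra with pointwise operations. The proof works for any stable set $X$, so it also gives [JKS, Theorem 2.6].

By (1), restriction to $B$ replaces $u(x)$ by $u(x)\cap B$. The concatenation of sets $U_k$ along $(A_k)$ has restrictions $U_k|A_k$, so it is their disjoint union. Consequently:

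- a stable $\sigma$-algebra is a $\sigma$-subalgebra closed under restrictions;
- a stable measure is a countably additive map satisfying
$$\mu(U|A)=1_A\,\mu(U).\tag{2}$$

For $S\in\mathscr F\otimes\mathscr E$, let $\langle S\rangle$ be the conditional set given by the local map
$$x\mapsto\{\omega:x(\omega)\in S_\omega\}.$$
The map $S\mapsto\langle S\rangle$ preserves complements and countable unions, and $\langle S\rangle=\mathbf 0$ means that $S$ is invisible. If some $x\in X$ has $x(\omega)\in S_\omega$ a.s., the last step of the proof of Lemma 1 shows that $\langle S\rangle$ is the set of all such $x$. We have
$$\langle\Omega\times F\rangle=L(F),\qquad \langle S\rangle|A=\langle S\cap(A\times E)\rangle .$$

**Lemma 2.** $\Sigma=\{\langle S\rangle:S\in\mathscr F\otimes\mathscr E\}$. If $\mathscr E$ is the Borel $\sigma$-algebra of a separable metric $d$, then $\Sigma$ is the stable Borel $\sigma$-algebra. That is, it is generated by the balls $\{y\in X:d(x,y)<r\text{ a.s.}\}$, with $x\in X$ and random $r>0$.

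*Proof.* The sets $\langle S\rangle$ form a stable $\sigma$-algebra containing every $L(F)$. Conversely, $\{S:\langle S\rangle\in\Sigma\}$ is a $\sigma$-algebra. It contains every $A\times E$, and every $\Omega\times F$ with $F$ in the chosen generator, so it is $\mathscr F\otimes\mathscr E$.

A ball equals $\langle S\rangle$ for $S=\{(\omega,e):d(x(\omega),e)<r(\omega)\}$, which is product measurable by separability. The balls with constant $x$ and $r$ already generate $\Sigma$, because ordinary balls generate $\mathscr E$. ∎

## 3. Proof of Theorem A

**Part 1.** The function $\omega\mapsto\kappa(\omega,S_\omega)$ is measurable by the $\pi$–$\lambda$ theorem. If $\mu$ represents $\kappa$, then
$$\boxed{\ \mu\langle S\rangle(\omega)=\kappa(\omega,S_\omega)\quad\text{a.s.}\ }\tag{3}$$
Indeed, (3) holds for rectangles by (2), and the sets satisfying it form a Dynkin system. By Lemma 2, $\mu$ is unique. Taking $S$ invisible shows that the condition is necessary.

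Conversely, assume the condition. If $\langle S\rangle=\langle T\rangle$, then $S\triangle T$ is invisible. Hence (3) defines a map $\mu$ on $\Sigma$. It satisfies (2), and $\mu(L(F))=\kappa(\cdot,F)$. If the $\langle S_n\rangle$ are pairwise disjoint, replacing $S_n$ by $S_n\setminus\bigcup_{j<n}S_j$ does not change them. So $\mu$ inherits countable additivity from the measures $\kappa(\omega,\cdot)$. ∎

Both directions of part 2 come from the next lemma. A *weak kernel* is a map $\nu$ from $\mathscr E$ to $[0,\infty]$-valued random variables such that $\nu(\emptyset)=0$ and $\nu(\bigcup F_n)=\sum\nu(F_n)$ a.s. for each disjoint sequence. Kernels are examples, and so is $F\mapsto\mu(L(F))$ for a stable measure $\mu$.

**Lemma 3.** Let $E$ be standard Borel and let $\nu$ be a weak kernel with $\nu(E)=1$. There is a jointly measurable $g:\Omega\times(0,1)\to E$ such that the probability kernel
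$$\kappa_g(\omega,F)=\lambda\{t:g(\omega,t)\in F\}$$
satisfies $\kappa_g(\cdot,F)=\nu(F)$ a.s. for each $F\in\mathscr E$.

*Proof.* Take $E$ to be a Borel subset of $[0,1]$. For rational $q\ge0$ choose a version $f_q$ of $\nu(E\cap[0,q])$, with $f_1\equiv1$. Put
$$h(\omega,t)=\inf\{q:t<f_q(\omega)\}\in[0,1].$$
For $r>0$, we have $h(\omega,t)<r$ exactly when $t<\sup_{q<r}f_q(\omega)$. So $h$ is jointly measurable, and
$$\lambda\{t:h(\cdot,t)<r\}=\sup_{q<r}f_q=\nu(E\cap[0,r))\quad\text{a.s.}$$
By the $\pi$–$\lambda$ theorem, $\lambda\{t:h(\cdot,t)\in B\}=\nu(E\cap B)$ a.s. for each Borel $B\subseteq[0,1]$. In particular, $\lambda\{t:h(\cdot,t)\notin E\}=0$ a.s. Let $g=h$ where $h\in E$, and let $g$ be a fixed point of $E$ elsewhere. ∎

**Part 2.** Given a probability kernel $\kappa$, apply Lemma 3 to it. Each $g(\cdot,t)$ belongs to $X$. So for invisible $N$, Fubini's theorem gives
$$\int\kappa_g(\omega,N_\omega)\,dP(\omega)=\int_0^1P\{\omega:g(\omega,t)\in N_\omega\}\,dt=0.$$
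By part 1, $\kappa_g$ is represented. The same stable measure represents $\kappa$.

Given a stable measure $\mu$ with $\mu(X)=1$, apply Lemma 3 to $\nu(F)=\mu(L(F))$ and put $\kappa_\mu=\kappa_g$. Then $\mu$ represents $\kappa_\mu$, so $\mu_{\kappa_\mu}=\mu$ by uniqueness. Finally, $\kappa_{\mu_\kappa}(\cdot,F)=\mu_\kappa(L(F))=\kappa(\cdot,F)$ a.s. ∎

## 4. Proof of Theorem B

Let $\Omega=[0,1]$, let $\mathscr F$ be the Lebesgue sets, and let $P=\lambda$. We construct a space $E$, a measurable map $p:E\to[0,1]$ and a probability kernel $\kappa$ such that:

- **(a)** $\kappa(s,p^{-1}B)=1_B(s)$ for all $s$ and all Borel $B$;
- **(b)** for every measurable $x:\Omega\to E$, the event $D_x=\{s:p(x(s))=s\}$ is null.

The product measurable set $N=\{(s,e):p(e)=s\}$ is then invisible by (b), while $\kappa(s,N_s)=1$ by (a). By Theorem A(1), $\kappa$ is not represented.

**First example.** Let $E=[0,1]^2$, let $p$ be the first coordinate, and write $F_s=\{t:(s,t)\in F\}$. Let $\mathscr E$ consist of the sets $F$ such that every $F_s$ is countable or cocountable and
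$$c(F)=\{s:F_s\text{ is cocountable}\}\in\mathscr F.$$
The map $c$ preserves complements and countable unions. Hence $\mathscr E$ is a $\sigma$-algebra and $\kappa(s,F)=1_{c(F)}(s)$ is a probability kernel. Since $c(p^{-1}B)=B$, the map $p$ is measurable and (a) holds.

For (b), let $T$ be any subset of $D_x$. The image $x(T)$ has at most one point on each vertical line, so it belongs to $\mathscr E$. Therefore $T=D_x\cap x^{-1}(x(T))$ is Lebesgue measurable. Every set of positive measure has a nonmeasurable subset [O, Chapter 5], so $D_x$ is null.

**A separable metric example.** Let $E\subseteq[0,1]^2$ be a Bernstein set: both $E$ and its complement meet every uncountable compact subset of the square. (The usual construction [O, Chapter 5] applies verbatim.) Give $E$ its relative Borel sets, and let $p$ be the first coordinate. For Borel $B\subseteq[0,1]^2$ put
$$\kappa(s,B\cap E)=\lambda(B_s).$$
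If $B$ misses $E$, every compact subset of $B_s$ is countable, so $\lambda(B_s)=0$. Thus $\kappa(s,\cdot)$ is well defined and countably additive, and $\kappa$ is a probability kernel satisfying (a).

Suppose $\lambda(D_x)>0$. By Lusin's theorem, the restriction of $x$ to some compact $K\subseteq D_x$ of positive measure is continuous. Then $x(K)$ is a compact subset of $E$, and it is uncountable because $p(x(K))=K$. This is impossible, so (b) holds. ∎

**A direct check.** The contradiction can also be seen from the definitions of [JKS] alone. Partition $[0,1]$ into intervals $I_{n,k}$ of length $2^{-n}$ and put
$$V_n=\sum_kL(p^{-1}I_{n,k})\,|\,I_{n,k}.$$
By (a) and stability, a representing measure has $\mu(V_n)=1=\mu(X)$. If $x|A\in V_n|A$ for all $n$, then $A\subseteq D_x$ a.s., so $A$ is null. Hence $\sqcap_nV_n=\mathbf 0$. The complements of the $V_n$ have measure zero and their union is $X$, a contradiction.

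This locates the gap in [JKS]. Its verification of countable additivity treats countably many partitions of $\Omega$ as if they had a common countable refinement. The dyadic partitions have none.

**Conditional distributions.** The first example also refutes [JKS, Example 4.3], which makes the same existence claim for conditional distributions. Take $E$ as sample space, with the completion of $\int\kappa(s,\cdot)\,ds$. Let $\xi$ be the identity and $\mathscr G=p^{-1}\mathscr F$. Then $P[\xi\in F\mid\mathscr G]=\kappa(p(\cdot),F)$. Points of $E$ are measurable, so the $\mathscr G$-measurable maps into $E$ are exactly the maps $x\circ p$ with $x\in X$. A stable measure representing this conditional distribution would therefore give one representing $\kappa$.

## 5. Infinite kernels: proof of Theorem C

### The criterion

We prove it for any weak kernel $\nu$, with $m_0(A\times F)=\mathbb E[1_A\nu(F)]$.

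If $\mu$ represents $\nu$, then $S\mapsto\mathbb E\,\mu\langle S\rangle$ is an ordinary measure. It extends $m_0$ and vanishes on invisible sets, which gives (C).

Conversely, assume (C). Invisible sets are closed under countable unions, so
$$m(S)=\inf\Big\{\sum_nm_0(R_n):S\subseteq N\cup\bigcup_nR_n,\ N\text{ invisible},\ R_n\text{ measurable rectangles}\Big\}$$
is an ordinary outer measure. Each strip $A\times E$ or $\Omega\times F$ cuts every rectangle into two rectangles, additively for $m_0$. So strips are Carathéodory measurable, and $m$ is a measure on $\mathscr F\otimes\mathscr E$. It vanishes on invisible sets, and it extends $m_0$ by (C).

Every measure $\tau\ll P$ has an a.s. unique $[0,\infty]$-valued density. To obtain it, apply the Radon–Nikodym theorem on the largest event where $\tau$ is $\sigma$-finite, and take $\infty$ elsewhere.

The measure $A\mapsto m(S\cap(A\times E))$ vanishes on null events and depends only on $\langle S\rangle$. Let $\mu\langle S\rangle$ be its density. Uniqueness of densities gives (2) and $\mu(L(F))=\nu(F)$. It also gives countable additivity, once the sets $S_n$ are made disjoint as in Section 3.

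### Standard Borel spaces

We use one standard fact [Ke, 13.1 and 13.3]. Given countably many Borel sets in a standard Borel space, there is a complete separable metric with the same Borel sets in which they are all clopen.

Let $R=A\times F$ and $R_n=A_n\times F_n$, and suppose that $N=R\setminus\bigcup R_n$ is invisible. Put
$$b=\sum_n1_{A_n}\kappa(\cdot,F_n),\qquad \rho(\omega,G)=\kappa(\omega,N_\omega\cap G).$$
To prove (C) we may assume $\mathbb Eb<\infty$. After deleting a null set from $A$, the function $b$ is finite on $A$.

Then $\rho$ is a kernel. Indeed, $T=(A\times(F\cap G))\cap\bigcup R_n$ is a countable disjoint union of rectangles. So $\kappa(\omega,T_\omega)$ is measurable, and it is at most $1_Ab<\infty$. Hence
$$\rho(\omega,G)=1_A(\omega)\kappa(\omega,F\cap G)-\kappa(\omega,T_\omega)$$
is measurable in $\omega$.

Since $1_A\kappa(\cdot,F)\le b+\rho(\cdot,E)$, it suffices to show that $D=\{\rho(\cdot,E)>0\}$ is null. We do this by successive approximation, in the manner of [KR].

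Choose a complete separable metric making $F$ and all $F_n$ clopen. Every $N_\omega$ is then closed. Fix a refining sequence of countable Borel partitions of $E$, the $j$th into cells of diameter at most $2^{-j}$. Enumerate each partition and mark a point in each cell.

For $\omega\in D$, put $C_0(\omega)=E$. Let $C_j(\omega)$ be the first cell of the $j$th partition that lies in $C_{j-1}(\omega)$ and has positive $\rho(\omega,\cdot)$-measure. Its marked point $x_j(\omega)$ is measurable in $\omega$ and lies within $2^{-j}$ of $N_\omega$. These points form a Cauchy sequence, so they converge to some $x(\omega)\in N_\omega$. Extend $x$ by a constant off $D$. Then $x\in X$, and invisibility of $N$ gives $P(D)=0$.

### Products

Let $E=\prod_{i\in I}E_i$ be a product of standard Borel spaces, with the product $\sigma$-algebra. The sets $F,F_n$ in (C) depend on a countable set $J$ of coordinates. So the rectangles are preimages of rectangles $R',R_n'$ in $\Omega\times E_J$, where $E_J=\prod_{i\in J}E_i$ is standard Borel.

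Every measurable map $\Omega\to E_J$ lifts to $E$ by fixing the other coordinates. Hence $R'\setminus\bigcup R_n'$ is invisible. Condition (C) for the image kernel on $E_J$ is now the required inequality. ∎

By Lemma 3, the last argument also applies to weak kernels of total mass $1$, and so to conditional distributions.

## 6. Arbitrary state spaces: proof of Theorem D

**Part 1.** Let $I$ be uncountable. Products of arbitrary families of probability spaces exist [Ka, Corollary 6.18], and $\kappa(\omega,\cdot)^{\otimes I}$ is a kernel by the $\pi$–$\lambda$ theorem. Give $\Omega'=\Omega\times E^I$ the measure
$$P'(d\omega,dz)=P(d\omega)\,\kappa(\omega,\cdot)^{\otimes I}(dz),$$
and let $\mathscr F'$ be the completed product $\sigma$-algebra. Regard $\kappa$ as a kernel over $\Omega'$.

Let $N\in\mathscr F'\otimes\mathscr E$ be invisible. After changing $N$ over a null event, we may assume that it is measurable with respect to $\mathscr F\otimes\mathscr E^{\otimes J}\otimes\mathscr E$ for some countable $J\subseteq I$. Indeed, the sets admitting such a change form a $\sigma$-algebra containing the rectangles.

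Choose $i\notin J$. The coordinate $z_i$ is a measurable map $\Omega'\to E$, so invisibility and Fubini's theorem give
$$0=P'\{z_i\in N_{(\omega,z)}\}=\int\kappa(\omega,N_{(\omega,z)})\,dP'.$$
Theorem A(1) now gives existence and uniqueness.

**Part 2.** Take $\hat E=\{0,1\}^{\mathscr E}$ with the product $\sigma$-algebra, and $\iota(e)=(1_F(e))_{F\in\mathscr E}$. Then $\iota^{-1}\hat{\mathscr E}=\mathscr E$, and Theorem C applies to $\hat E$. ∎

By the last remark of Section 5, the same map $\iota$ repairs the representation of conditional distributions on arbitrary measurable spaces.
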